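\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\varepsilon}

\title{A note on the segment from a leafwise symplectic foliation\\
to a contact form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mori \cite{Mo} gave a condition on the binding of a supporting open book
under which a contact structure deforms, through $\E\tau$-confoliations,
to a leafwise symplectic foliation. We give a short proof of his theorem
by showing that a straight segment of $1$-forms is such a deformation.
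Along a segment the parameters can be eliminated before any local
calculation, and two sign conditions remain. As an application, we
obtain the deformation under a hypothesis on the Reeb field of the binding.
\end{abstract}

\section{Introduction}
Mitsumatsu \cite{Mi} found symplectic forms on the leaves of Lawson's
foliation of $S^5$ \cite{La}. Mori \cite{Mo} extended the construction to
a class of contact open books in all odd dimensions, and joined the
resulting foliation to the contact structure. The mere convergence of
contact structures to such a foliation had been obtained in
\cite{Mo3,Et} in dimension three and in \cite{Mo5} in higher dimensions.
More recently, Mitsumatsu \cite{Mi2} refined the construction of the
leafwise symplectic form in dimension five, while Cardona and Gironella
\cite{CG} and Gironella and Yu \cite{GY} showed that Mori's family on
$S^5$ fits their notions of contact deformation.

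A $1$-form $\lambda$ on an oriented $(2n+1)$-manifold is an
$\E\tau$-confoliation form if $\lambda\wedge(d\lambda+\E\tau)^n>0$ for
$0<\E\le1$. The family of such forms in \cite{Mo} is quadratic in its
parameter $t$ and is built from $t$-dependent cut-off functions. It is
verified by means of seven auxiliary inequalities, separate expansions for
the contact and the confoliation conditions, and a change of the
parameters $(t,\E)$ which varies from point to point. We replace all of
this by the following criterion, whose hypothesis involves neither $t$
nor $\E$.

\begin{proposition}[Proposition~\ref{segment}]
On a closed oriented $(2n+1)$-manifold, let $\alpha$ be a contact form,
$\alpha_0$ a defining form of a foliation, and $\sigma$ a $2$-form. If
\[
\alpha_0\wedge(d\alpha+s\sigma)^n>0
\quad\textrm{and}\quad
\alpha\wedge d\alpha_0\wedge(d\alpha+s\sigma)^{n-1}\ge0
\]
for all small $s>0$, then the forms $(1-t)\alpha_0+t\alpha$ $(0\le t\le1)$
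are $\E\tau$-confoliation forms for a common $\tau$, and they are contact
for $t>0$.
\end{proposition}

For an open book, each of the two conditions can be read off from a
one-line formula. This yields Mori's theorem, with the additional
information that the family is a segment.

\begin{theorem}[Theorem~\ref{thm}]
Let $\alpha$ be a contact form adapted to an open book of a closed
manifold $M^{2n+1}$ with binding $N$. Suppose that a segment of
$\E\tau_N$-confoliation forms on $N$ joins a non-singular closed $1$-form
to $\alpha|_N$. Then it extends to a segment $\{\alpha_t\}_{t\in[0,1]}$ of
$\E\tau$-confoliation forms on $M$ such that $\alpha_0$ defines a foliation
$\F$, $\alpha_1=\alpha$, and $\ker\alpha_t$ is a contact structure supported
by the open book for $t>0$. If $\tau_N$ extends to a closed form on a
page, then $\tau$ can be chosen to be symplectic on the leaves of $\F$.
\end{theorem}

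The foliation and the shape of $\tau$ are taken from \cite{Mo}, which in
turn follows \cite{La,Mi}. Deforming a foliation along a line of $1$-forms
is also an old idea: see \cite{ET,Et} in dimension three and
\cite{DR,DK,BM} in higher dimensions, and see \cite[Chapter 2]{To} for a
general study of contact approximations. What this note adds is the use
of the segment in Mori's setting, the resulting reduction to two signs, and
Proposition~\ref{binding}, which completes a step of the original argument
for $n\ge3$. The proof is self-contained.

\section{Definitions and statement of result}
All objects are smooth, $n\ge1$, and contact forms are positive with
respect to the given orientations.

\begin{definition}[\cite{Mo}]
Let $\tau$ be a $2$-form on an oriented $(2n+1)$-manifold. A $1$-form
$\lambda$ is an {\em $\E\tau$-confoliation form} if
$\lambda\wedge(d\lambda+\E\tau)^n>0$ for every $\E\in(0,1]$.
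\end{definition}

If such a form $\lambda$ defines a foliation $\F$, then $d\lambda$ vanishes
on $T\F$, so $\tau|_{T\F}$ is non-degenerate. It is then leafwise
symplectic exactly when $\lambda\wedge d\tau=0$.

\begin{proposition}\label{segment}
On a closed oriented $(2n+1)$-manifold, let $\alpha$ be a contact form,
$\alpha_0$ a non-singular $1$-form with $\alpha_0\wedge d\alpha_0=0$, and
$\sigma$ a $2$-form. Put $\Omega_s=d\alpha+s\sigma$, and suppose that
\[
\textup{(A)}\quad \alpha_0\wedge\Omega_s^n>0,
\qquad\qquad
\textup{(B)}\quad \alpha\wedge d\alpha_0\wedge\Omega_s^{n-1}\ge0
\]
hold for all small $s>0$. Let $\tau=\Omega_\delta$ with $\delta>0$ small.
Then $\alpha_t=(1-t)\alpha_0+t\alpha$ is an $\E\tau$-confoliation form for
$0\le t\le1$, and a contact form for $0<t\le1$.
\end{proposition}

\begin{proof}
Choose $\delta$ so that (A), (B), and $\alpha\wedge\Omega_s^n>0$ hold for
$0<s\le\delta$. For $t,\E\in[0,1]$, not both zero, we have
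\[
d\alpha_t+\E\tau=(1-t)d\alpha_0+(t+\E)\Omega_s,
\qquad s=\frac{\E\delta}{t+\E}\in[0,\delta].
\]
By integrability $d\alpha_0$ is divisible by $\alpha_0$, so
$(d\alpha_0)^2=0$. Therefore
\[
\frac{\alpha_t\wedge(d\alpha_t+\E\tau)^n}{(t+\E)^n}
=(1-t)\,\alpha_0\wedge\Omega_s^n+t\,\alpha\wedge\Omega_s^n
+\frac{nt(1-t)}{t+\E}\,\alpha\wedge d\alpha_0\wedge\Omega_s^{n-1}.
\]
All three terms are non-negative (by continuity when $s=0$). The second is
positive if $t>0$, even for $\E=0$. The first is positive if $t=0$, since
then $s=\delta$.
\end{proof}

The next proposition extracts what we need from Mori's hypothesis on the
binding. The use of Stokes' theorem extends that in
\cite[Proposition 2.4]{Mo}.

\begin{proposition}\label{binding}
On a closed oriented manifold $N^{2n-1}$, let $\eta$ be a contact form,
$\nu$ a non-singular closed $1$-form, and $\tau_N$ a $2$-form. Suppose that
$(1-t)\nu+t\eta$ is an $\E\tau_N$-confoliation form for each $t\in[0,1]$.
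Then there is a $2$-form $\kappa$ with
\begin{equation}\label{kappa}
\nu\wedge(d\eta+s\kappa)^{n-1}>0\quad\textrm{for all small } s>0.
\end{equation}
If $\tau_N$ is closed, we can take $\kappa=\tau_N$.
\end{proposition}

\begin{proof}
The hypothesis reads $\{(1-t)\nu+t\eta\}\wedge(t\,d\eta+\E\tau_N)^{n-1}>0$.
At $t=0$ it gives $\nu\wedge\tau_N^{n-1}>0$. Substituting $\E=st$, dividing
by $t^{n-1}$, and letting $t\to0$, we get
\[
\nu\wedge(d\eta+s\tau_N)^{n-1}=P_0+sP_1+\dots+s^{n-1}P_{n-1}\ge0
\qquad(s>0),
\]
where $P_j=\binom{n-1}{j}\nu\wedge(d\eta)^{n-1-j}\wedge\tau_N^j$. Letting
$s\to0$ shows that the first $P_j$ which is not identically zero is
non-negative, and so has positive integral.

If $\tau_N$ is closed, then $P_j$ is exact for $j<n-1$. Hence all these
$P_j$ vanish, and $\nu\wedge(d\eta+s\tau_N)^{n-1}=s^{n-1}P_{n-1}>0$.

Otherwise $n\ge2$. As $d\eta$ has rank $2n-2$, its restriction to the
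hyperplane $\ker\nu$ has rank at least $2n-4$. Thus
$\mu=\nu\wedge(d\eta)^{n-2}$ is nowhere zero. Let $\kappa=*\mu$ for any
Riemannian metric. Then
\[
\nu\wedge(d\eta+s\kappa)^{n-1}=P_0+(n-1)s\,\mu\wedge*\mu+O(s^2),
\]
and (\ref{kappa}) follows from $P_0\ge0$ and the compactness of $N$.
\end{proof}

We turn to open books. Let $M^{2n+1}$ be closed and oriented, and let
$U=N^{2n-1}\times D^2$ be a tube around a non-empty closed submanifold $N$,
the binding. Write $(\sqrt\rho,\theta)$, $0\le\rho\le1$, for polar
coordinates on $D^2$, and assume that $\theta$ extends to a fibration
$M\setminus N\to S^1=\R/2\pi\Z$. The page $\Sigma_0$ is the closure of
$\theta^{-1}(0)$, so that $\partial\Sigma_0=N$. Let $E$ be the closure of
$M\setminus U$. We orient $N$ so that $U$ has the product orientation, and
we use the same letter for a form on $N$ and for its pull-back to $U$.
The open book {\em supports} a contact structure \cite{Gi} if the latter
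has a contact form $\lambda$ such that $\lambda|_N$ is a contact form and
$d\theta\wedge(d\lambda)^n>0$ on $M\setminus N$.

\begin{definition}\label{adapted}
A contact form $\alpha$ on $M$ is {\em adapted} to the open book if
$\eta=\alpha|_N$ is a contact form, $d\theta\wedge(d\alpha)^n>0$ on $E$, and
\[
\alpha|_U=f(\rho)\eta+g(\rho)d\theta,
\]
where $f(0)=1$, $g(0)=0$, $f>0$, $f'\le0\le g'$, and for some $c\in(0,1)$
\[
g'>0 \textrm{ on } [0,c],\qquad f'<0 \textrm{ on } [c,1].
\]
\end{definition}

The adapted forms of \cite{Mo} are normalized further by $fg'-f'g=1$ and by
conditions at the ends of $[0,1]$. They satisfy Definition~\ref{adapted},
with $c$ any value of $\rho$ at which both $f$ and $g$ are less than $1$.
So the following statement contains \cite[Theorems 1.2 and 2.6]{Mo}.

\begin{theorem}\label{thm}
Let $\alpha$ be an adapted contact form and $\eta=\alpha|_N$. Let $\nu$ be
a non-singular closed $1$-form and $\tau_N$ a $2$-form on $N$ such that
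$\eta_t=(1-t)\nu+t\eta$ is an $\E\tau_N$-confoliation form for each
$t\in[0,1]$. Then $M$ carries a $1$-form $\alpha_0$ and a $2$-form $\tau$
such that, for each $t\in[0,1]$,
\[
\alpha_t=(1-t)\alpha_0+t\alpha
\]
is an $\E\tau$-confoliation form extending $\eta_t$, and the following hold.
\begin{itemize}
\item[(i)] The form $\alpha_0$ defines a codimension one foliation $\F$.
\item[(ii)] For $t>0$, $\alpha_t$ is a contact form whose kernel is
supported by the open book. (By Gray's stability theorem, $\ker\alpha_t$ is
then isotopic to $\ker\alpha_1=\ker\alpha$.)
\item[(iii)] If $\tau_N$ is closed and extends to a closed $2$-form on
$\Sigma_0$, then $\tau$ can be chosen so that
$(d\alpha_0+\E\tau)|_{T\F}=\E\tau|_{T\F}$ is leafwise symplectic.
However, no $2$-form which is non-degenerate on $T\F$ is closed on $M$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{thm}}
Take $\kappa$ from Proposition~\ref{binding}, and let $\omega$ be a
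$2$-form on $M$ which equals $\kappa$ on $U$. Choose smooth functions
$a,b,h$ of $\rho\in[0,1]$ such that
\begin{itemize}
\item $a(0)=1$, $a'<0$ on $[0,c)$, and $a=0$ on $[c,1]$;
\item $b=0$ on $[0,c]$, $b>0$ on $(c,1]$, $b'\ge0$, and $b=1$ near $1$;
\item $h$ has support in $(0,1)$, and $h(c)\ne0$.
\end{itemize}
Extend $a,b,h$ over $E$ by the constants $0,1,0$, and put
\[
\alpha_0=a\nu+b\,d\theta+h\,d\rho,\qquad
\sigma=\omega+h\,d\theta\wedge\nu .
\]
Then $\alpha_0$ is non-singular, restricts to $\nu$ on $N$, and equals
$d\theta$ on $E$. On $U$ we have $d\alpha_0=d\rho\wedge(a'\nu+b'd\theta)$,
so $\alpha_0\wedge d\alpha_0=(ab'-a'b)\,\nu\wedge d\rho\wedge d\theta=0$.
This proves (i) and shows that $\alpha_t$ extends $\eta_t$.

\medskip\noindent{\bf The two signs.}
We check (A) and (B) for $\Omega_s=d\alpha+s\sigma$. On the compact set
$E$, (A) holds for small $s$ because $d\theta\wedge(d\alpha)^n>0$, and (B)
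holds because $d\alpha_0=0$. On $U$, write $\Omega_s=W+\Theta$ with
\[
W=f\,d\eta+s\kappa,\qquad
\Theta=d\rho\wedge(f'\eta+g'd\theta)+sh\,d\theta\wedge\nu .
\]
For each $\rho$, $W$ is a $2$-form on $N^{2n-1}$, so $W^n=0$. The forms
$\alpha,\alpha_0,d\alpha_0,\Theta$ are built from the four $1$-forms
$\nu,\eta,d\rho,d\theta$, so any product of them of degree five or more
vanishes. Hence the left sides of (A) and (B) are
$n\alpha_0\wedge\Theta\wedge W^{n-1}$ and
$\alpha\wedge d\alpha_0\wedge W^{n-1}$. Only terms containing
$d\rho\wedge d\theta$ contribute, and we obtain
\begin{align}
\alpha_0\wedge\Omega_s^n
&=n\{(ag'+sh^2)\nu-bf'\eta\}\wedge W^{n-1}\wedge d\rho\wedge d\theta,
\label{A}\\
\alpha\wedge d\alpha_0\wedge\Omega_s^{n-1}
&=\{-a'g\,\nu+b'f\,\eta\}\wedge W^{n-1}\wedge d\rho\wedge d\theta.
\label{B}
\end{align}
(These hold along $N$ by continuity, $d\rho\wedge d\theta$ being an area
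form on all of $D^2$.)

For small $s>0$, uniformly in $\rho$, both $\nu\wedge W^{n-1}$ and
$\eta\wedge W^{n-1}$ are positive volume forms on $N$. Indeed
$W=f\{d\eta+(s/f)\kappa\}$, so the first is positive by (\ref{kappa}) and
the second because $\eta$ is contact. All coefficients of $\nu$ and $\eta$
in (\ref{A}) and (\ref{B}) are non-negative, which gives (B). Moreover
$ag'>0$ for $\rho<c$, $sh^2>0$ for $\rho=c$, and $-bf'>0$ for $\rho>c$,
which gives (A). By Proposition~\ref{segment}, with
\[
\tau=d\alpha+\delta(\omega+h\,d\theta\wedge\nu)
\]
and $\delta>0$ small, every $\alpha_t$ is an $\E\tau$-confoliation form,
and $\alpha_t$ is contact for $t>0$.

\medskip\noindent{\bf The supporting property.}
Let $t>0$ and $\lambda=(1+a)\alpha_t$. Letting $s\to0$ in (\ref{kappa})
gives $\nu\wedge(d\eta)^{n-1}\ge0$, so $\lambda|_N=2\eta_t$ is contact.
On $E$ we have $d\lambda=t\,d\alpha$, so $d\theta\wedge(d\lambda)^n>0$.
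On $U$, the coefficients $p=(1-t)(1+a)a$ and $q=t(1+a)f$ of $\nu$ and
$\eta$ in $\lambda$ satisfy $p'\le0$ and $q'<0<q$. Hence on $U\setminus N$
\[
d\theta\wedge(d\lambda)^n
=-n(p'\nu+q'\eta)\wedge(q\,d\eta)^{n-1}\wedge d\rho\wedge d\theta>0 .
\]
This proves (ii).

\medskip\noindent{\bf Closedness along the leaves.}
Suppose that $\tau_N$ extends to a closed form $\omega_0$ on $\Sigma_0$,
and take $\kappa=\tau_N$. We choose $\omega$ by a partition of unity on the
base, as in Thurston \cite{Th}. Let $r:\Sigma_0\to\Sigma_0$ be a smooth map
which agrees on the collar $\Sigma_0\cap U$ with the projection to $N$. Let
$V$ be a vector field on $M$ with $V=\partial_\theta$ on $U$ and
$d\theta(V)=1$ on $M\setminus N$. For the arcs $I_1=(-\pi,\pi)$ and
$I_2=(0,2\pi)$, define $r_i:\theta^{-1}(I_i)\to\Sigma_0$ by flowing along
$V$ for time $-\theta$ and then applying $r$. Inside $U$, both maps are the
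projection to $N$. With a partition of unity $\{\chi_1,\chi_2\}$ on $S^1$
subordinate to the arcs, put
\[
\omega=\chi_1(\theta)\,r_1^*\omega_0+\chi_2(\theta)\,r_2^*\omega_0 .
\]
This form equals $\tau_N$ on $U\setminus N$, so it extends over $N$, and
$d\omega=0$ on $U$. On $E$, $d\omega$ is divisible by $d\theta=\alpha_0$.
Since also $\alpha_0\wedge d\rho\wedge d\theta\wedge\nu=0$, we get
\[
\alpha_0\wedge d\tau
=\delta\,\alpha_0\wedge(d\omega+h'\,d\rho\wedge d\theta\wedge\nu)=0 .
\]
Thus $\tau|_{T\F}$ is leafwise symplectic.

Finally, for a component $N'$ of $N$, the boundary of
$N'\times\{\rho\le c\}$ is a closed leaf of $\F$. By Stokes' theorem, the
$n$-th power of a closed $2$-form on $M$ has integral zero over this leaf,
so it vanishes somewhere on it. This proves (iii). \qed

\begin{remark}
In \cite[\S3]{Mo}, the case $t=0$ near the binding is treated by replacing
$\nu\wedge(f\,d\eta+\delta\tau_N)^{n-1}$ with
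$\nu\wedge(\delta\tau_N)^{n-1}$ on the ground that $P_0=0$. This suffices
for $n=2$. For $n\ge3$ there are also the mixed terms $P_1,\dots,P_{n-2}$,
which need not vanish (see \cite[Example 2.5]{Mo}).
Proposition~\ref{binding} shows that they do vanish when $\tau_N$ is
closed, and avoids them otherwise by changing the $2$-form.
\end{remark}

\section{Application}
The proof uses the hypothesis on the binding only through (\ref{kappa}).
This condition follows from a property of the Reeb field alone.

\begin{corollary}
Let $n\ge2$, let $\alpha$ be an adapted contact form, and let $\nu$ be a
non-singular closed $1$-form on $N$ which annihilates the Reeb field $R$ of
$\eta=\alpha|_N$. Then there is a segment of $\E\tau$-confoliation forms
$\alpha_t$ extending $(1-t)\nu+t\eta$ and satisfying \textup{(i)} and
\textup{(ii)} of Theorem~\ref{thm}. If $n=2$ and $\Sigma_0$ has a closed
$2$-form $\omega_0$ with $\nu\wedge(\omega_0|_N)>0$, then $\tau$ can be
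chosen to be leafwise symplectic.
\end{corollary}

\begin{proof}
We have $\nu\wedge(d\eta)^{n-1}=\nu(R)\,\eta\wedge(d\eta)^{n-1}=0$. So the
last paragraph of the proof of Proposition~\ref{binding} provides $\kappa$
satisfying (\ref{kappa}). In the second case, $\kappa=\omega_0|_N$ satisfies
$\nu\wedge(d\eta+s\kappa)=s\,\nu\wedge\kappa>0$. Now \S3 applies.
\end{proof}

\begin{remark}
Under these hypotheses, convergence of the hyperplane fields is
\cite[Theorem 2.2]{Mo5}, and the existence of a leafwise symplectic form in
dimension five is found in \cite[\S3]{Mi2}. The corollary obtains both
from the one segment $(1-t)\alpha_0+t\alpha$.
\end{remark}

\end{document}
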